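\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathscr{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Slope-stable sheaves over K3 surfaces]{Moduli spaces of slope-stable sheaves over K3 surfaces with arbitrary K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the moduli space of $\mu_\omega$-stable sheaves with Mukai vector $v$ on a K3 surface, projective or not. We assume neither that $\omega$ is generic nor that the rank and the first Chern class are coprime. We attach to $(v,\omega)$ a number $c$, computed in the Mukai lattice, and show that $M$ is non-empty exactly when $v^2\geq -2$ and $c\geq 2$. In this case $M$ is connected, and it is Zariski open in a compact K\"ahler irreducible symplectic variety of known deformation type. For primitive $v$ the boundary has codimension exactly $c-1$. Moreover $M$ is compact exactly when $c=\infty$, and for $v^2>0$ the Mukai morphism $v^\perp\to H^2(M,\Z)$ is an isomorphism exactly when $c\geq 3$. We also determine the Mukai vectors of the irreducible vector bundles on every non-projective K3 surface.
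\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moduli spaces of sheaves on a projective K3 surface $S$ are well understood when the polarization $H$ is generic. If the Mukai vector $v$ is primitive and $v^2>0$, the work of Mukai, O'Grady and Yoshioka \cite{Mu1,Mu2,OG,Y2} shows that the Gieseker moduli space $M_v(S,H)$ is a hyperk\"ahler manifold, deformation equivalent to a Hilbert scheme of points, with second cohomology $v^\perp$. If $v$ is not primitive, one gets instead a singular irreducible symplectic variety \cite{KLS,PR1,PR2}.

Perego and Toma \cite{PT} considered an arbitrary K3 surface $S$ with a K\"ahler class $\omega$, and the moduli space $M^\mu_v(S,\omega)$ of $\mu_\omega$-stable sheaves with Mukai vector $v=(r,\xi,a)$. They made two hypotheses: $r$ is prime to $\xi$, and $\omega$ is $v$-generic. They proved that $M^\mu_v(S,\omega)$ is then compact, connected and deformation equivalent to a Hilbert scheme of points, and they identified its second cohomology. Perego \cite{Pe2} conjectured that this manifold is K\"ahler. This was recently proved by Liu and Shen \cite{LS}, under the same two hypotheses.

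In this paper we remove both hypotheses. The moduli space may then be empty or non-compact, and its second cohomology may change. We show that one number decides when each of these things happens. Let
$$\mathcal R(v,\omega):=\Big\{x=(s,\eta,b)\in\Z_{>0}\times NS(S)\times\Z\ \Big|\ \frac{\eta\cdot\omega}{s}=\frac{\xi\cdot\omega}{r},\ x^2\geq-2\Big\},$$
and use the Mukai pairing to define
$$c(v,\omega):=\min\{(x,y)\ |\ x,y\in\mathcal R(v,\omega),\ x+y=v\}.$$
There are finitely many such decompositions, and $c(v,\omega):=\infty$ if there is none. We write $\Lambda_v$ for $v^\perp$ if $v^2>0$, and for $v^\perp/\Z v$ if $v^2=0$.

\begin{thm}\label{thm:main}
Let $S$ be a K3 surface, $\omega$ any K\"ahler class on $S$, and $v=(r,\xi,a)\in H^{2*}(S,\Z)$ any class with $r>0$ and $\xi\in NS(S)$. Put $M:=M^\mu_v(S,\omega)$ and $c:=c(v,\omega)$.
\begin{enumerate}
\item $M$ is non-empty if and only if $v^2\geq-2$ and $c\geq2$.
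\end{enumerate}
Suppose that $M$ is non-empty. It is a point if $v^2=-2$. If $v^2\geq0$, the following hold.
\begin{enumerate}
\setcounter{enumi}{1}
\item $M$ is connected, and it is Zariski open in a compact K\"ahler irreducible symplectic variety $X$ of dimension $v^2+2$. The variety $X$ is a locally trivial deformation of a moduli space $M_{v'}(S',H)$, where $S'$ is projective, $H$ is generic, and $v'$ has the same square and divisibility as $v$.
\item The boundary $X\setminus M$ has codimension at least $c-1$. If $v$ is primitive, the codimension is exactly $c-1$, and $X$ is a hyperk\"ahler manifold deformation equivalent to a Hilbert scheme of points.
\item $M$ is compact if and only if $c=\infty$.
\item The Mukai morphism gives a Hodge isometry $\Lambda_v\simeq H^2(X,\Z)$. The induced map $\Lambda_v\to H^2(M,\Z)$ is an isomorphism if and only if $c\geq3$.
\end{enumerate}
\end{thm}

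The hypotheses of \cite{PT} force $c=\infty$. Thus Theorem \ref{thm:main} contains \cite[Theorem 1.1]{PT} and the K\"ahlerness theorem of \cite{LS}, which we do not use. It also gives the exact range in which the moduli space is compact, and the exact range in which the Mukai morphism is an isomorphism.

Here are two examples. Suppose that $\xi=0$, that $c_2\geq r\geq2$, and that $\omega$ is orthogonal to no non-zero class of $NS(S)$. Then $c=c_2-2r+2$, so every finite value $c\geq 2$ occurs in every rank $r\geq2$. Next, suppose that $NS(S)=\Z\zeta$ with $\zeta^2=-4$ and $\zeta\cdot\omega\neq0$. Then $v=(10,2\zeta,-1)$ has $c=\infty$, and $M$ is a compact hyperk\"ahler sixfold although $r$ and $\xi$ are not coprime.

For projective $S$ and generic polarizations, the existence of slope-stable sheaves was studied by Yoshioka \cite{Y1,Y2}. Non-generic ample classes were considered by Zowislok \cite{Zo}. The number $c$ imitates the numerical connectedness of divisors on a K3 surface \cite{SD}. The configurations with $c\leq2$ are familiar from the classification of walls by Bayer and Macr\`i \cite{BM}, and from Crawley-Boevey's criterion for simple modules over preprojective algebras \cite{CB}. Our argument uses neither Bridgeland stability nor quivers.

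The proof has two parts. We first construct $X$ from a generic polarization near $\omega$. Following Verbitsky's use of Ratner's theorems \cite{Ve}, we show that a non-projective K3 surface, together with a chamber of polarizations, is an arbitrarily small deformation of one fixed projective K3 surface. This replaces the twistor lines of \cite{PT}. We then return to $\omega$ and bound the locus of sheaves which are not $\mu_\omega$-stable, by computing the rank of the symplectic form along it.

The same method applies to \emph{irreducible} sheaves, that is, torsion-free sheaves with no non-zero subsheaf of smaller rank. On non-algebraic K\"ahler surfaces, irreducible bundles are known to exist for $c_2\gg0$ (see \cite{BLP} and \cite[Proposition 2.3]{PT}; for bundles which need not be irreducible, see \cite{KY}). On K3 surfaces we obtain a complete answer.

\begin{thm}\label{thm:irr}
Let $S$ be a non-projective K3 surface and $v=(r,\xi,a)$ with $r\geq2$ and $\xi\in NS(S)$. There is an irreducible vector bundle with Mukai vector $v$ if and only if $v^2\geq-2$ and $(x,y)\geq2$ for every decomposition $v=x+y$ with $x,y\in\Z_{>0}\times NS(S)\times\Z$ and $x^2,y^2\geq-2$.

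This condition holds whenever $v^2>2r(r-1)$, and this bound is optimal for every $S$ and every $r$.
\end{thm}

Two questions are not settled here. We do not compute $H^2(M,\Z)$ when $c=2$, and for non-primitive $v$ we only bound the codimension of the boundary from below.

\section{Moduli spaces of stable sheaves}

In this section we fix the notation and collect the results we need. A \emph{Mukai vector} on a K3 surface $S$ is a class $x=(\rk x,c_1(x),a(x))$ in $H^{2*}(S,\Z)$ with $\rk x>0$ and $c_1(x)\in NS(S)$. We put $\rho:=(0,0,1)$. We always write $v=(r,\xi,a)=mw$, with $w$ primitive and $m\geq1$.

The Mukai pairing satisfies $(v(E),v(F))=-\chi(E,F)$, so a simple sheaf has $v(E)^2\geq-2$. For Mukai vectors $x,y$ of ranks $s,t$, put $\delta:=c_1(x)/s-c_1(y)/t$. Then
\begin{equation}\label{eq:pair}
\frac{2(x,y)}{st}=\frac{x^2}{s^2}+\frac{y^2}{t^2}-\delta^2,
\qquad
\frac{(x+y)^2}{s+t}=\frac{x^2}{s}+\frac{y^2}{t}-\frac{st}{s+t}\,\delta^2.
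\end{equation}
We have $\delta^2\leq0$ if $x$ and $y$ have the same slope for a K\"ahler class, and also if $S$ is not projective. In both cases
\begin{equation}\label{eq:hodge}
(x,y)\geq\sqrt{x^2y^2}\qquad\text{whenever }x^2,y^2\geq0.
\end{equation}
The second identity in (\ref{eq:pair}) and the Hodge index theorem show that only finitely many decompositions enter the definition of $c(v,\omega)$.

\subsection{Stability and polarizations}

Put $p_\omega(E):=(\mu_\omega(E),\chi(E)/\rk E)$, and order such pairs lexicographically. A torsion-free sheaf $E$ is \emph{stable} (resp. \emph{semistable}) if $p_\omega(F)<p_\omega(E)$ (resp. $\leq$) for all subsheaves $0\neq F\neq E$. The stable sheaves with Mukai vector $v$ form a Hausdorff open subset $M^s_v(S,\omega)$ of the moduli space of simple sheaves. If it is not empty, it is a holomorphically symplectic manifold of dimension $v^2+2$ \cite{Mu1,KO}.

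We use the following relative form of Grothendieck's lemma.

\begin{thm}[{\cite[Sections 5 and 6]{To}}]\label{thm:toma}
Let $\mathscr S\to B$ be a smooth proper family of surfaces. Compute slopes with a closed real $2$-form on $\mathscr S$ whose $(1,1)$-part is positive on the fibres. Consider a flat family of sheaves parametrized by a space $Z$ over $B$. Locally over $Z$, the torsion-free quotients of its members whose slope is bounded above lie in finitely many components of the relative Douady space, and these are proper over $Z$. Torsion-freeness and semistability are Zariski open in $Z$.
\end{thm}

As in \cite[Proposition 2.3.1]{HL}, it follows that stability and $\mu$-stability are Zariski open too.

A K\"ahler class is \emph{$N$-generic} if it is orthogonal to no $D\in NS(S)$ with $-N\leq D^2<0$. The hyperplanes $D^\perp$ are locally finite in the K\"ahler cone and cut it into \emph{$N$-chambers}. For $N=|v|:=r^2v^2/4+r^4/2$ one gets the $v$-generic classes and $v$-chambers of \cite[Section 2.2]{PT}. It is shown there that if $\omega$ is $v$-generic and $E$ is $\mu_\omega$-semistable with vector $v$, then every subsheaf $F$ with the slope of $E$ satisfies $c_1(F)/\rk F=\xi/r$.

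\begin{lem}\label{lem:chamber}
For sheaves with Mukai vector $v$, all the above notions of stability are constant on a $v$-chamber. If $\omega$ lies in the closure of the $v$-chamber of $\omega'$, then $\mu_\omega$-stable sheaves are $\mu_{\omega'}$-stable, and $\mu_{\omega'}$-semistable sheaves are $\mu_\omega$-semistable.
\end{lem}

\proof Let $E$ be torsion-free of rank $r\geq2$. Let $\phi(\omega)$ be the maximum of $\mu_\omega(F)-\mu_\omega(E)$ over the saturated subsheaves $0\neq F\neq E$, which exists by Theorem \ref{thm:toma}. The function $\phi$ is convex, hence continuous. Suppose that it vanishes at a $v$-generic class. The Jordan--H\"older factors of $E$ there have $c_1/\rk=\xi/r$ and remain $\mu$-stable nearby, so $\phi$ vanishes nearby. Hence the sign of $\phi$ is constant on a chamber. When $\phi=0$, the subsheaves with the slope of $E$ are the same throughout the chamber. This gives the first claim, and the second follows by continuity.\endproof

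\subsection{Two dimension estimates}

\begin{lem}\label{lem:filt}
Let $v=u_1+\dots+u_k$. Consider the sheaves in $M^s_v(S,\omega)$ which have a filtration whose factors are simple with Mukai vectors $u_1,\dots,u_k$. Locally, they are contained in countably many submanifolds of codimension at least
$$\sum_{i<j}(u_i,u_j)-k+1.$$
\end{lem}

\proof Over an open set carrying a universal family, such filtrations are parametrized by an open subset of an iterated relative Douady space. This has countably many components \cite{Fu}. We can therefore cover it by countably many manifolds $Z$, each mapped by the classifying map $g$ submersively onto a locally closed submanifold of $M^s_v(S,\omega)$. Let $d$ be the codimension of $g(Z)$. If $\tau$ is Mukai's symplectic form, then $g^*\tau$ has rank at least $v^2+2-2d$.

Up to a constant, $g^*\tau$ is the component in $H^0(Z,\Omega^2_Z)\otimes H^2(S,\cO_S)$ of the trace of the square of the Atiyah class \cite[Chapter 10]{HL}. This trace is additive in exact sequences. Hence $g^*\tau=\sum g_i^*\tau_i$, where $g_i$ classifies the $i$-th factor and $\tau_i$ is Mukai's form on a moduli space of dimension $u_i^2+2$. It follows that $v^2+2-2d\leq\sum(u_i^2+2)$, which is the claim.\endproof

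\begin{lem}\label{lem:lf}
If $r\geq2$, the locally free sheaves are dense in $M^\mu_v(S,\omega)$.
\end{lem}

\proof If $E^{\vee\vee}/E$ has length $l>0$, then $E^{\vee\vee}$ lies in $M^\mu_{v+l\rho}(S,\omega)$, which has dimension $v^2+2-2rl$. The quotients of length $l$ of a bundle of rank $r$ depend on $l(r+1)$ parameters \cite[Theorem 6.A.1]{HL}, and $l(r+1)<2rl$.\endproof

\subsection{Projective K3 surfaces}

Let $\mathscr E$ be a quasi-universal family of similitude $n$ on $M^s_v\times S$, and $p$ the first projection. The \emph{Mukai morphism} sends $y\in v^\perp$ to the component in $H^2(M^s_v,\Q)$ of $\frac1n p_*(\ch(\mathscr E)\,y^\vee\sqrt{\td S})$.

\begin{thm}\label{thm:proj}
Let $S$ be projective, $H$ a $v$-generic ample class, and $X:=M_v(S,H)$ the moduli space of semistable sheaves.
\begin{enumerate}
\item \textup{(\cite{Mu2,OG,Y2,Ca})} Let $m=1$. If $v^2=-2$, then $X$ is a point. If $v^2\geq0$, then $X$ is a hyperk\"ahler manifold deformation equivalent to a Hilbert scheme of points, and the Mukai morphism is a Hodge isometry $\lambda:\Lambda_v\to H^2(X,\Z)$. If $v^2=0$, the twisted universal family induces an isometry $H^{2*}(S,\Q)\simeq H^{2*}(X,\Q)$.
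\item \textup{(\cite{KLS})} Let $m\geq2$ and $v^2>0$. The stack of semistable sheaves has dimension $v^2+1$. The smooth locus $X^{sm}$ is $M^s_v(S,H)$, and its complement has codimension $2(m-1)w^2-2$. If $(m,w^2)\neq(2,2)$, then $X$ is locally factorial.
\item \textup{(\cite{PR1,PR2})} Let $m\geq2$ and $v^2>0$. Then $X$ is an irreducible symplectic variety, $X^{sm}$ is simply connected, and the Mukai morphism lifts to a Hodge isometry $\lambda:v^\perp\to H^2(X,\Z)$. A deformation of $(S,v,H)$ along a smooth algebraic curve gives, near the base point, a locally trivial deformation of $X$ along which $\lambda$ is flat. The locally trivial deformation class of $X$ depends only on $m$ and $w^2$.
\end{enumerate}
\end{thm}

We also use the following facts on a small locally trivial deformation of such an $X$ (see \cite{BL,BGL,AV}). Its fibres are compact K\"ahler irreducible symplectic varieties. It is topologically trivial, compatibly with the singular loci. The Beauville form is constant along it, and its period map is holomorphic.

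\section{Non-projective K3 surfaces as small deformations}

In this section $S$ is non-projective. We fix integers $r\geq1$ and $N\geq2$, a class $\xi\in NS(S)$, and an $N$-chamber $\mathcal C$. Put $\Lambda:=H^2(S,\Z)$ and $G:=SO^\circ(\Lambda_\R)$. Let $\Gamma\subset G$ be the group of isometries of $\Lambda$ lying in $G$ and congruent to the identity modulo $r$. It is a lattice in $G$.

The next result adapts the argument of Verbitsky \cite{Ve}; see also \cite{AV}.

\begin{prop}\label{prop:approx}
There are a projective K3 surface $S_0$ of Picard number $20$, a marking $H^2(S_0,\Z)=\Lambda$ for which $\xi\in NS(S_0)$, and an $N$-generic ample class $H$ on $S_0$, with the following property.

Let $\mathscr S\to B$ be the Kuranishi family of $S_0$, and $H_t$ the $(1,1)$-part of $H$ on $S_t$. Let $T$ be the set of $t\in B$ for which some isomorphism $S\to S_t$ induces an element $\gamma\in\Gamma$ with $H_t\in\gamma\mathcal C$. Then no non-zero holomorphic germ at $0\in B$ vanishes on $T$.
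\end{prop}

\proof Let $P\subset\Lambda_\R$ be the oriented period plane of $S$, so that $P^\perp=H^{1,1}(S,\R)$.

\textit{Step 1: the chamber reaches the light cone.} As $NS(S)$ is negative semi-definite, it is orthogonal to some $\kappa\neq0$ in the closure of the positive cone. Choose $\omega\in\mathcal C$ not proportional to $\kappa$. The half-line $\omega-s\kappa$, $s\geq0$, leaves the positive cone at an isotropic class $f_0\neq0$. We have $f_0\cdot D=\omega\cdot D$ for all $D\in NS(S)$.

We claim that there is an open cone $O\subset P^\perp$ containing $f_0$ on which every $D\in NS(S)$ with $-N\leq D^2<0$ has constant sign. If $NS(S)$ is definite, there are finitely many such $D$ and the claim is clear. Otherwise we take for $\kappa$ a generator of the radical of $NS(S)$. The classes in question are then $D_i+j\kappa$, with finitely many $D_i$ and $j\in\Z$. The claim follows because $\kappa\cdot f_0>0$ and $(D_i\cdot f_0)/(\kappa\cdot f_0)\notin\Z$.

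Since $N\geq2$, every class of the positive cone which lies in $O$ belongs to $\mathcal C$.

\textit{Step 2: a unipotent orbit.} We use Ratner's theorems \cite{Ra} in the following form. For a one-parameter unipotent subgroup $(g_s)$ of $G$, the closure of $\{\Gamma g_s\}$ in $\Gamma\backslash G$ is $\Gamma\backslash\Gamma J$. Here $J$ is a closed connected subgroup containing $(g_s)$, and $J\cap\Gamma$ is a lattice in $J$. The forward orbit is equidistributed in this closure. Only countably many groups $J$ occur.

Let $\mathfrak k:=\mathfrak{so}(P^\perp)\simeq\mathfrak{so}(1,19)$. Consider the pairs $(f,y)$ in $P^\perp$ with $f\neq0$ on the boundary of the positive cone and $y\in f^\perp\setminus\R f$. They form a connected real analytic manifold, and the nilpotent elements
$$\nu_{f,y}:x\longmapsto(x\cdot f)y-(x\cdot y)f$$
span $\mathfrak k$. By Baire's theorem we can choose $(f,y)$ with $f\in O$ such that, for $g_s:=\exp(s\nu_{f,y})$, the Lie algebra $\mathfrak j$ of $J$ contains $\mathfrak k$.

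As $s\to\infty$, the class $s^{-2}g_s\omega$ tends to a positive multiple of $f$. Hence $g_s\omega\in\mathcal C$ for large $s$, while $g_sP=P$. By equidistribution,
\begin{equation}\label{eq:closure}
J\cdot(P,\omega)\ \subset\ \overline{\Gamma\cdot(\{P\}\times\mathcal C)}.
\end{equation}

\textit{Step 3: the group $J$.} As a $\mathfrak k$-module, $\mathfrak{so}(\Lambda_\R)$ is the sum of $\mathfrak k$, $P\otimes P^\perp$ and $\mathfrak{so}(P)$. So $\mathfrak j$ is one of
$$\mathfrak k,\qquad \mathfrak k\oplus\mathfrak{so}(P),\qquad \mathfrak{so}(e^\perp)\ \text{ with }0\neq e\in P,\qquad \mathfrak{so}(\Lambda_\R).$$
By Borel's density theorem $[\mathfrak j,\mathfrak j]$ is defined over $\Q$. In the first two cases $P$ would be rational and $S$ projective. In the third case $e$ can be taken rational, and $e\cdot\xi=0$. In the last case we choose any rational $e$ with $e^2>0$ and $e\cdot\xi=0$.

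Let $P'$ be an oriented positive plane containing $e$, and $\omega'\perp P'$ a class of positive square. Suppose that $(P',\omega')$ and $(P,\omega)$ give the same orientation of the positive $3$-spaces. Then $(P',\omega')$ lies in $J\cdot(P,\omega)$ up to rescaling $\omega'$. Hence it lies in the right-hand side of (\ref{eq:closure}).

\textit{Step 4: the surface $S_0$.} The space $e^\perp$ has signature $(2,19)$, so it contains a rational class $e'$ of positive square with $e'\cdot\xi=0$. Put $P_0:=\langle e,e'\rangle$. Choose $H\in\Lambda\cap P_0^\perp$ of positive square, giving the above orientation, and orthogonal to no $D\in\Lambda\cap P_0^\perp$ with $-N\leq D^2<0$. By surjectivity of the period map, there is a marked K3 surface $S_0$ with period $P_0$ on which $H$ is ample.

We view $B$ as a neighbourhood of $P_0$ in the period domain. Being $N$-generic is an open condition on pairs $(P',\omega')$, because the orthogonal complement of such a pair is negative definite. So we may assume that every $H_t$ is K\"ahler and $N$-generic.

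Let $B_e\subset B$ be the set of planes containing $e$, and let $t_1\in B_e$. By Step 3, $(P_{t_1},H_{t_1})$ is a limit of pairs $(\gamma P,\gamma\omega')$ with $\gamma\in\Gamma$ and $\omega'\in\mathcal C$. Write $\gamma P=P_t$. Close to the limit, the segment from $\gamma\omega'$ to $H_t$ crosses no wall. Hence $\gamma\omega'$ is K\"ahler on $S_t$ and $H_t\in\gamma\mathcal C$. The Torelli theorem gives $t\in T$.

Thus $B_e\subset\overline T$. As $B_e$ is a totally real submanifold of real dimension $20=\dim B$ through $0$, the statement follows.\endproof

\section{Generic polarizations}

In this section we construct the variety $X$.

\begin{thm}\label{thm:gen}
Let $S$ be a K3 surface and $\omega$ a $v$-generic K\"ahler class. Suppose that either $m=1$ and $v^2\geq-2$, or $m\geq2$ and $v^2>0$.
\begin{enumerate}
\item $M^s_v(S,\omega)$ is the smooth locus of a locally trivial deformation $X$ of a moduli space as in Theorem \ref{thm:proj}, with the same $m$ and $w^2$. If $v^2\geq0$, then $X$ is a compact K\"ahler irreducible symplectic variety, and the Mukai morphism lifts to a Hodge isometry $\lambda:\Lambda_v\to H^2(X,\Z)$.
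\item For every K\"ahler class $\omega_1$ in the closure of the $v$-chamber of $\omega$, the subset $M^\mu_v(S,\omega_1)$ is Zariski open in $X$.
\end{enumerate}
\end{thm}

If $S$ is projective, the chamber of $\omega$ contains an ample class $H$ \cite[Section 3.2]{PT}. Then (1) is Theorem \ref{thm:proj}, and the proof of (2) given below applies with $S_0=S$ and $t=0$. So we assume that $S$ is not projective.

\subsection{Relative moduli spaces of twisted sheaves}

Consider the lattice of rank two
$$L:=\{x\in H^{2*}(S,\Z)\ |\ r\,c_1(x)=(\rk x)\,\xi\}.$$
Fix $N\geq\max(2,|v|)$. If $m\geq2$, we also require $N\geq|x|$ for the vectors $x=u,\ u+v,\ w,\dots,mw$ of Section \ref{sec:nonprim}, whose choice depends only on $v$. By Lemma \ref{lem:chamber} we may assume that $\omega$ lies in an $N$-chamber $\mathcal C$. We take $S_0$, $H$, $\mathscr S\to B$ and $T$ from Proposition \ref{prop:approx}, and we shrink $B$ around $0$ whenever needed.

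Let $A$ be a simple vector bundle on $S_0$ of rank $r$ with $c_1(A)=\xi$ \cite[Chapter 5]{HL}. Since $H^2(\mathscr End_0(A))=0$, the algebra $\mathscr End(A)$ extends to an Azumaya algebra $\mathcal A$ on $\mathscr S$. A \emph{twisted sheaf} on $S_t$ is a coherent $\mathcal A_t$-module $F$. Its Mukai vector is
$$e^{\xi/r}\,\ch(F)\sqrt{\td S_t}\,\big/\sqrt{\ch(\mathcal A_t)},$$
and its stability is defined by testing $p_{H_t}$ on $\mathcal A_t$-submodules.

Pull back a K\"ahler form of class $H$ by a differentiable trivialization of $\mathscr S$. This gives a form as in Theorem \ref{thm:toma}. The $\mathcal A$-linear quotients are closed in the Douady space, so stability of twisted sheaves is Zariski open in families.

Suppose that $\xi+r\eta\in NS(S_t)$ for some $\eta\in\Lambda$. Then $\mathcal A_t=\mathscr End(A')$ for a vector bundle $A'$ with $c_1(A')=\xi+r\eta$. The functor $E\mapsto E\otimes A'^\vee$ identifies sheaves with vector $e^\eta x$ and twisted sheaves with vector $x$. If $x\in L$ and $|x|\leq N$, it respects stability, because $H_t$ is $N$-generic.

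This applies to $t=0$ with $\eta=0$. It also applies to $t\in T$, where $\gamma\xi=\xi+r\eta$ and $e^\eta x=\gamma x$ for all $x\in L$. Hence, for $t\in T$ and such $x$, the stable twisted sheaves on $S_t$ with vector $x$ are the points of $M^s_x(S,\omega)$.

Stable twisted sheaves with vector $x\in L$ have a Hausdorff relative moduli space over $B$, open in that of simple twisted sheaves (see \cite{KO} and \cite[Section 4.3]{PT}). It is smooth over $B$. Indeed, the trace is injective on $\Ext^2_{\mathcal A_t}(F,F)$, and it maps the obstruction to deforming $F$ to the obstruction to deforming the trivial line bundle $\det F$.

\subsection{Primitive Mukai vectors}

Let $x\in L$ be a primitive Mukai vector with $x^2\geq-2$ and $|x|\leq N$. The fibre over $0$ of the relative moduli space is the compact manifold $M_x(S_0,H)$. So it has an open neighbourhood $\mathscr M_x$ which is smooth and proper over $B$. The fibres of $\mathscr M_x$ are K\"ahler by the theorem of Kodaira and Spencer.

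\begin{lem}\label{lem:all}
For $t\in T$, the fibre $Y$ of $\mathscr M_x$ over $t$ is the whole of $M^s_x(S,\omega)$.
\end{lem}

\proof This is Mukai's argument. Let $d:=x^2+2$, and suppose that $F'$ is a stable sheaf with vector $x$ which is not in $Y$. Then $\Hom(F',E)=\Ext^2(F',E)=0$ for all $E\in Y$. If $d=0$, this contradicts $\chi(F',E)=2$.

If $d>0$, the spaces $\Ext^1(F',E)$ form a twisted bundle of rank $d-2$ on $Y$, whose $d$-th Chern class vanishes. By the Grothendieck--Riemann--Roch theorem \cite{Le}, this class is also the $d$-th Chern class of the complex with fibres $R\Hom(F,E)[1]$, for a fixed $F\in Y$. The latter is non-zero because $Y$ is compact and open in the moduli space. This is computed in the proof of \cite[Theorem 4.1]{KLS}, and for non-projective surfaces in \cite[Section 4.5]{PT}.\endproof

There is a quasi-universal family on $\mathscr M_x\times_B\mathscr S$, obtained as in \cite[Section 4.3.4]{PT}. Namely, deform over $B$ a $\mu_H$-stable bundle on $S_0$ with vector in $L$, rank greater than $\rk x$, and large $c_2$. Its relative $\Ext^1$ into the twisted universal family is a twisted vector bundle, by whose dual we tensor.

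The Mukai morphisms are therefore flat in $t$. By Theorem \ref{thm:proj}(1), for $x^2\geq0$ they are isometries from $\Lambda_x$ onto the integral second cohomology. For $t\in T$ they respect the Hodge structures, as they are given by Chern classes on the K\"ahler manifold $Y\times S$. Together with Lemma \ref{lem:chamber} and Theorem \ref{thm:toma}, this proves Theorem \ref{thm:gen} for $m=1$.

\begin{lem}\label{lem:FM}
Let $S$ be any K3 surface, $x$ a primitive Mukai vector with $x^2=0$, and $\omega$ an $x$-generic class. Let $E$ be a sheaf of positive rank with $v(E)^2\geq0$. If $\Hom(E,U)=\Hom(U,E)=0$ for all $U\in M^s_x(S,\omega)$, then $(x,v(E))\geq2$.
\end{lem}

\proof Let $Y$ be the K3 surface $M^s_x(S,\omega)$. The twisted universal family induces an isometry $H^{2*}(S,\Q)\to H^{2*}(Y,\Q)$. Indeed, this is a topological property of its Chern character, and it holds at $t=0$.

The spaces $\Ext^1(E,U)$ form a twisted bundle of rank $(x,v(E))$ on $Y$. Up to sign, its Mukai vector is the image of $v(E)^\vee$. This vector is non-zero and has non-negative square. So the bundle is neither zero nor a twisted line bundle, whose vector has square $-2$.\endproof

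\subsection{Non-primitive Mukai vectors}\label{sec:nonprim}

Now let $m\geq2$ and $w^2>0$. We describe semistable sheaves as cokernels of maps between stable sheaves with primitive vectors.

Let $\theta:L\to\Z$ be the surjective linear form with $\theta(w)=0$ and $\theta(\rho)>0$. Choose $u\in L$ with $\theta(u)=-1$. After adding a large multiple of $w$ we have
$$\rk u>r,\qquad u^2>0,\qquad (u,w)\geq mw^2+2.$$
Both $u$ and $u+v$ are primitive.

On $L$, the order given by $p_\omega$ is that of $\theta/\rk$. Call a non-zero subsheaf of a $\mu$-semistable sheaf \emph{critical} if it has the same slope. By genericity, all critical subsheaves below have their vectors in $L$. A $\mu$-semistable sheaf with $\theta=0$ is semistable if and only if its critical subsheaves have $\theta\leq0$. A $\mu$-semistable sheaf with $\theta=-1$ is stable if and only if its critical subsheaves have $\theta\leq-1$.

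The following lemma holds on $S$ and on $S_0$. Extension arguments of this kind are due to Yoshioka \cite{Y3}.

\begin{lem}\label{lem:ext}
Let $V$ be a stable sheaf with vector $u$.
\begin{enumerate}
\item Let $F$ be stable with vector $u+v$. Then $\Hom(F,V)=0$, and every non-zero map $V\to F$ is injective with semistable cokernel.
\item Let $E$ be semistable with vector $v$. The middle term of an extension $\epsilon\in\Ext^1(E,V)$ is stable if and only if $\epsilon|_{E'}\neq0$ for every stable subsheaf $E'\subset E$ with $v(E')\in\Z w$.
\item If $V$ is very general, then $\Hom(V,E)=0$ for every semistable $E$ with vector $jw$, $1\leq j\leq m$.
\end{enumerate}
\end{lem}

\proof (1) Consider a non-zero map between stable sheaves with $\theta=-1$. If it had a kernel, both kernel and image would have $\theta\leq-1$, which is impossible. This gives injectivity, and $\Hom(F,V)=0$ because $\rk F>\rk V$. The saturation of $V$ in $F$ has vector $u+l\rho$ with $l\geq0$ and $\theta\leq-1$, so $l=0$. Thus $F/V$ is torsion-free and $\mu$-semistable. Its critical subsheaves have $\theta\leq0$, since their preimages have $\theta\leq-1$.

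(2) The middle term $F$ is $\mu$-semistable. Let $F'\subset F$ be critical. Then $F'\cap V$ and the image of $F'$ in $E$ are critical or zero. Hence $\theta(F')\geq0$ if and only if $F'$ maps isomorphically onto a subsheaf of $E$ with $\theta=0$. Such a subsheaf contains a stable one with $\theta=0$, and the claim follows.

(3) We may assume $E$ stable. A non-zero map $V\to E$ has a non-zero kernel $K$, as $\rk u>r$. We have $\theta(K)\leq-1$, and the image has $\theta\leq0$, so both are equalities. Hence the map is surjective and $K$ is stable. Since $(u-jw,jw)\geq2$, Lemma \ref{lem:filt} shows that a very general $V$ has no such filtration.\endproof

We now prove Theorem \ref{thm:gen} for $m\geq2$. Fix $V$ on $S_0$ as in Lemma \ref{lem:ext}(3), and extend it to a family $(V_t)$ by a section of $\mathscr M_u\to B$. Put $X_0:=M_v(S_0,H)$.

\textit{Step 1: a space of pairs.} Let $\mathscr Z\to\mathscr M_{u+v}$ parametrize the isomorphism classes of pairs $(F,\varphi)$, where $\varphi:V_t\to F$ is non-zero. By Lemma \ref{lem:ext}(1) and semicontinuity, $\Ext^2(V_t,F)=0$. So, locally on $\mathscr M_{u+v}$, the complex $R\Hom(V_t,F)$ is represented by a map of vector bundles $W^0\to W^1$. The space $\mathscr Z$ is the zero scheme of $\cO(-1)\to W^1$ in $\P(W^0)$. It is proper over $B$, and its expected relative dimension is
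$$(u+v)^2+2-(u,u+v)-1=v^2+1+(u,v).$$
After shrinking $B$, all the maps $\varphi$ are injective. Their cokernels $E_z$, $z\in\mathscr Z$, form a flat family with $\Hom(E_z,V_t)=\Hom(V_t,E_z)=0$. Indeed, these conditions are open and hold on the central fibre $Z_0$.

\textit{Step 2: the central fibre.} The cokernels define a morphism $\pi_0:Z_0\to X_0$. Write $X_0=Q/\!/GL_n$, where $Q$ is the usual open subset of a Quot scheme. Let $\mathbb W\to Q$ be the vector bundle with fibres $\Ext^1(E,V)$, which has rank $(u,v)$. Let $\mathbb W^\circ$ be the open subset where the middle term is stable. Then $\mathbb W^\circ$ is a principal $GL_n$-bundle over $Z_0$.

By Theorem \ref{thm:proj}(2), $Z_0$ has the expected dimension. So the local equations of $\mathscr Z$ form a regular sequence on the central fibre, and $\mathscr Z$ is flat over $B$.

Fix a semistable $E$, and let $E'\subset E$ be as in Lemma \ref{lem:ext}(2). The restriction $\Ext^1(E,V)\to\Ext^1(E',V)$ is surjective, because $\Hom(V,E/E')=0$. Its target has dimension at least $(u,w)$. The subsheaves $E'$ move in finitely many projective spaces of dimension at most $m-1$. Hence $\mathbb W\setminus\mathbb W^\circ$ has codimension at least $(u,w)-m+1\geq3$ in every fibre of $\mathbb W\to Q$. In particular $\cO_{\mathbb W}$ has depth at least $3$ along it.

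Let $U\subset X_0$ be an affine open subset. Its preimage $\mathbb W_U$ is affine, and for $i=0,1$ we get
$$H^i(\pi_0^{-1}U,\cO)=H^i(\mathbb W^\circ_U,\cO)^{GL_n}=H^i(\mathbb W_U,\cO)^{GL_n}.$$
The scalars act trivially on $Q$ and with non-zero weight on the fibres of $\mathbb W$. Therefore
$$\pi_{0*}\cO_{Z_0}=\cO_{X_0},\qquad R^1\pi_{0*}\cO_{Z_0}=0.$$
Under these two conditions, every deformation of $Z_0$ induces a deformation of $X_0$ and of $\pi_0$ \cite[Proposition 11.4]{KM}. We obtain a flat deformation $\mathscr X\to B$ of $X_0$ and a $B$-morphism $\pi:\mathscr Z\to\mathscr X$.

\textit{Step 3: comparison along algebraic curves.} Let $h=\xi+r\eta$, with $\eta\in NS(S_0)$, be a class in the $N$-chamber of $H$. It stays algebraic along a smooth hypersurface of $B$, which is the base of the universal deformation of $(S_0,h)$. A \emph{test curve} is a smooth curve germ at $0$ in such a hypersurface which comes from an algebraic family of polarized surfaces.

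There are infinitely many pairwise non-proportional classes $h$. So the tangent lines of the test curves fill infinitely many hyperplanes. Looking at the lowest homogeneous part, we see that a holomorphic germ vanishing on all test curves is zero.

Over a test curve $C$, the $E_z$ become untwisted sheaves with vector $e^\eta v$. Near $0$ they are semistable, and $h$ and $H_t$ define the same stability. Hence $\mathscr Z_C$ maps to the relative Gieseker moduli space $\mathscr X'\to C$.

Both $\mathscr Z_C\to\mathscr X_C$ and $\mathscr Z_C\to\mathscr X'$ deform $\pi_0$. By flatness and Nakayama's lemma, each pushes the structure sheaf forward to the structure sheaf. Near the central fibre, the Stein factorization of $\mathscr Z_C\to\mathscr X_C\times_C\mathscr X'$ is finite over both factors, so it is isomorphic to both. Thus $\mathscr X_C\simeq\mathscr X'$, and $\pi$ is the classifying map over $C$.

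By \cite{FK}, there is a largest closed subgerm of $B$ over which $\mathscr X$ is locally trivial. It contains all test curves by Theorem \ref{thm:proj}(3), so it is $B$.

Let $\lambda_t:v^\perp\to H^2(X_t,\Z)$ be the parallel transport of $\lambda$, and $\sigma_t$ the period of $S_t$. The period of $X_t$ is the line spanned by $\lambda_t(e^{\xi/r}\sigma_t)$ on test curves, and hence on all of $B$.

\textit{Step 4: the general fibre.} Consider the following conditions on $t\in B$, where $z,z'$ run over $Z_t$:
\begin{enumerate}
\item[a)] $\pi:Z_t\to X_t$ is surjective;
\item[b)] $E_z$ is stable if and only if $\pi(z)\in X_t^{sm}$;
\item[c)] if $E_z$ and $E_{z'}$ are stable, then $\pi(z)=\pi(z')$ if and only if $\Hom(E_z,E_{z'})\neq0$.
\end{enumerate}
The points at which they fail form constructible subsets of $\mathscr X$, $\mathscr Z$ and $\mathscr Z\times_B\mathscr Z$. These spaces are proper over $B$, so the set of bad $t$ is constructible. By Step 3 it misses every test curve near $0$. It therefore cannot contain the complement of a hypersurface, and so it is contained in a hypersurface. Let $B'$ be the complement of this hypersurface. It is connected, and it meets both $T$ and some test curve arbitrarily close to $0$.

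Over $B'$, the locus in $\mathscr Z$ where $E_z$ is stable is open in a projective bundle, with fibres $\P\Ext^1(E,V_t)$, over an open subset of the relative moduli space of stable twisted sheaves. Let $\mathscr U$ be its image in this moduli space, which is open. By a), b) and c), the map $\pi$ descends to a holomorphic bijection from $\mathscr U$ to the union of the $X_t^{sm}$, $t\in B'$. Both are manifolds of the same dimension, so this map is an isomorphism.

The twisted bundle $\Ext^1(E,V_t)$ gives a quasi-universal family over $\mathscr U$. So the Mukai morphisms $v^\perp\to H^2(X_t^{sm},\Q)$ are flat over $B'$. They agree with the restrictions of the $\lambda_t$ on a test curve, hence for all $t\in B'$.

\textit{Step 5: conclusion.} Choose $t\in T\cap B'$ and put $X:=X_t$. Let $E\in M^s_v(S,\omega)$. As $(u,v)>0$, there is a non-split extension of $E$ by $V_t$. Its middle term is stable by Lemma \ref{lem:ext}(2), and it lies in $\mathscr M_{u+v}$ by Lemma \ref{lem:all}. Hence $E\in\mathscr U_t$, and $M^s_v(S,\omega)=\mathscr U_t\simeq X^{sm}$. This proves (1).

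For (2), Lemma \ref{lem:chamber} and b) show that $X\setminus M^\mu_v(S,\omega_1)$ is the image under $\pi$ of the set of $z\in Z_t$ for which $E_z$ is not $\mu_{\omega_1}$-stable. This set is compact and analytic, so its image is analytic. The proof of Theorem \ref{thm:gen} is complete.\qed

\section{Arbitrary polarizations}

In this section we prove parts (1)--(4) of Theorem \ref{thm:main}, and then Theorem \ref{thm:irr}. From now on $S$ and $\omega$ are arbitrary, and we write $M$, $\mathcal R$ and $c$ for $M^\mu_v(S,\omega)$, $\mathcal R(v,\omega)$ and $c(v,\omega)$.

\subsection{Non-emptiness}

Every $x\in\mathcal R$ is the vector of a $\mu_\omega$-semistable sheaf. For primitive $x$ this follows from Theorem \ref{thm:gen} and Lemma \ref{lem:chamber}, applied to an $x$-chamber whose closure contains $\omega$. In general we take direct sums.

We will also use the following consequence of stability. If $E\in M$, and $F$ is $\mu_\omega$-semistable with the same slope and smaller rank, then
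\begin{equation}\label{eq:van}
\Hom(E,F)=\Hom(F,E)=0,\qquad\text{so that}\qquad (v(F),v)\geq0.
\end{equation}

\begin{prop}\label{prop:nec}
If $M\neq\emptyset$, then $v^2\geq-2$ and $c\geq2$.
\end{prop}

\proof The first inequality holds because stable sheaves are simple. Suppose that $v=x+y$ with $x,y\in\mathcal R$ and $(x,y)\leq1$. By (\ref{eq:van}) we have $x^2+(x,y)\geq0$. As $x^2$ is even, $x^2\geq0$, and likewise $y^2\geq0$.

By (\ref{eq:hodge}) we get $v^2\geq0$, and we may assume $x^2=0$. Then $(x,v)=(x,y)\leq1$. Let $x'$ be the primitive Mukai vector of which $x$ is a multiple. Apply Lemma \ref{lem:FM} to a sheaf $E\in M$ and to an $x'$-chamber whose closure contains $\omega$. Its hypothesis holds by (\ref{eq:van}), so $(x',v)\geq2$, a contradiction.\endproof

\begin{lem}\label{lem:num}
Suppose that $v^2\geq-2$ and $c\geq2$. Let $v=u_1+\dots+u_k$ with $k\geq2$ and $u_i\in\mathcal R$. Then $c<\infty$, we have $(u_i,v-u_i)\geq c$ for all $i$, and
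$$\sum_{i<j}(u_i,u_j)-k+1\geq c-1.$$
\end{lem}

\proof Put $d_i:=(u_i,v-u_i)$. Suppose that $(u_i,v)<0$. Then $(v-u_i)^2\geq v^2$, so $v-u_i\in\mathcal R$, and $d_i=(u_i,v)-u_i^2\leq1$. This contradicts $c\geq2$. Hence $(u_i,v)\geq0$ for all $i$.

Choose $i$ with $d_i$ minimal, and any $j\neq i$. Then
$$(v-u_i)^2=\sum_{l\neq i}(u_l,v)-d_i\geq(u_j,v)-d_i=u_j^2+d_j-d_i\geq-2.$$
So $v-u_i\in\mathcal R$ and $d_i\geq c$. Finally,
$$\sum_{i<j}(u_i,u_j)-k+1=\frac12\sum_i d_i-k+1\geq\frac k2(c-2)+1\geq c-1,$$
as claimed.\endproof

For the rest of this subsection and in the next one, suppose that $v^2\geq-2$ and $c\geq2$. If $m\geq2$, then $w^2\geq0$, and the decomposition $v=w+(m-1)w$ gives
\begin{equation}\label{eq:cw}
c\leq(m-1)w^2.
\end{equation}
In particular $w^2>0$. So Theorem \ref{thm:gen} applies in all cases to a class $\omega'$ in a $v$-chamber whose closure contains $\omega$. We may take $\omega'$ orthogonal to no non-zero class of $NS(S)$. We obtain a variety $X$ with $X^{sm}=M^s_v(S,\omega')$, in which $M$ is Zariski open.

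\begin{prop}\label{prop:codim}
The set $X\setminus M$ has codimension at least $c-1$. In particular $M$ is non-empty and connected, and $M=X$ if $c=\infty$.
\end{prop}

\proof If $m\geq2$, the singular locus has codimension $2(m-1)w^2-2$, which is at least $c-1$ by (\ref{eq:cw}). A sheaf in $X^{sm}\setminus M$ is $\mu_\omega$-semistable. So it has a filtration with $k\geq2$ torsion-free $\mu_\omega$-stable factors. These are simple, and their vectors lie in $\mathcal R$. We conclude by Lemmas \ref{lem:filt} and \ref{lem:num}.\endproof

This proves parts (1) and (2) of Theorem \ref{thm:main}, and the inequality in part (3).

\subsection{The codimension of the boundary}

\begin{prop}\label{prop:sharp}
If $2\leq c<\infty$, then $v^2\geq0$ and one of the following holds:
\begin{enumerate}
\item[a)] $X^{sm}\setminus M$ has a component of codimension $c-1$;
\item[b)] $c=2$, and $H^2(X,\Q)\to H^2(M,\Q)$ is not injective;
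\item[c)] $m\geq2$, and $c=j(m-j)w^2$ for some $0<j<m$.
\end{enumerate}
\end{prop}

\proof Write $v=x+y$ with $x,y\in\mathcal R$ and $(x,y)=c$. Then $v^2\geq2c-4\geq0$. If $x$ and $y$ are proportional, c) holds. We assume that they are not.

\textit{Case 1: $c(x,\omega)\leq1$ or $c(y,\omega)\leq1$.} Say $x=x'+x''$, with $x',x''\in\mathcal R$ and $(x',x'')\leq1$. Lemma \ref{lem:num} gives
$$2c\leq(x',v-x')+(x'',v-x'')=2(x',x'')+c\leq2+c.$$
So $c=2$, and the pairwise products of $x',x'',y$ are all equal to $1$. Each of these three vectors $z$ satisfies $(z,v)=z^2+2$.

We claim that there is $s\in\mathcal R$ with $s^2=-2$, $(s,v)=0$ and $\rk s<r$. If one of the three vectors has square $-2$, we take it. Otherwise (\ref{eq:hodge}) shows that two of them are isotropic. Their difference has square $-2$ and is orthogonal to $v$. Its rank is not zero, since a K\"ahler class is orthogonal to no $(-2)$-class of $NS(S)$. Up to sign it is the required $s$.

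Let $F$ be $\mu_\omega$-semistable with vector $s$. By (\ref{eq:van}), all the groups $\Ext^i(F,E)$ vanish for $E\in M$. By Grothendieck--Riemann--Roch, the non-zero class $\lambda(s)$ restricts to zero in $H^2(M,\Q)$. This gives b).

\textit{Case 2: $c(x,\omega)\geq2$ and $c(y,\omega)\geq2$.} By part (1) of Theorem \ref{thm:main}, there are $\mu_\omega$-stable sheaves $E_1,E_2$ with vectors $x,y$. We order them so that $p_{\omega'}(E_1)<p_{\omega'}(E_2)$.

Assume first that $E_1$ can be chosen locally free. Consider a non-split extension
$$0\longrightarrow E_1\longrightarrow E\longrightarrow E_2\longrightarrow0.$$
Let $0\neq F\neq E$ be a saturated subsheaf with the $\omega$-slope of $E$. Then either $F=E_1$, or $F$ maps isomorphically onto a subsheaf $E_2'\subset E_2$ of finite colength. The second possibility is excluded, because $\Ext^1(E_2/E_2',E_1)=0$ and the extension does not split.

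By the convexity argument of Lemma \ref{lem:chamber}, the saturated proper subsheaves other than $E_1$ have smaller slope than $E$ for all polarizations near $\omega$. Hence $E$ is stable for the chamber of $\omega'$, and $E\in X^{sm}\setminus M$. Moreover $E$ determines $E_1$, $E_2$, and the extension class up to a scalar. As $\dim\Ext^1(E_2,E_1)\geq c$, these sheaves depend on at least
$$(x^2+2)+(y^2+2)+c-1=\dim X-(c-1)$$
parameters. With Proposition \ref{prop:codim}, this gives a).

By Lemma \ref{lem:lf}, it remains to treat the case $\rk x=1$ and $x^2=2l-2$ with $l>0$. Then $x+l\rho$ and $y-l\rho$ lie in $\mathcal R$, and their product is $c-l(\rk y-1)$. By minimality, $\rk y=1$. If $c_1(x)\neq c_1(y)$, we replace $x,y$ by these two vectors. This preserves their order and makes $E_1$ a line bundle.

If $c_1(x)=c_1(y)$, we tensor by a line bundle and assume $v=(2,0,2-n)$. Then $c=n-2$ and $\dim X=4n-6$. Let $E$ be the kernel of a general surjection $\cO_S^{\oplus2}\to\bigoplus_{i=1}^n\cO_{p_i}$. It meets each subbundle $\cO_S\subset\cO_S^{\oplus2}$ in colength at least $n-1>n/2$. So $E$ is stable but not $\mu_\omega$-stable. These sheaves depend on $3n-3=\dim X-(c-1)$ parameters, which gives a) again.\endproof

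Suppose that $v$ is primitive and $c<\infty$. Then $X$ is smooth, so b) implies that $X\setminus M$ contains a divisor. Hence a) always holds, and part (3) of Theorem \ref{thm:main} is proved.

For part (4), note that $M$ is dense in $X$, so it is compact if and only if $M=X$. This holds if $c=\infty$. If $c<\infty$ it fails, by part (3) when $m=1$, and because $X$ is singular when $m\geq2$.

\subsection{Irreducible vector bundles}

\proof[Proof of Theorem \ref{thm:irr}] Let $\mathcal R'$ be the set of all Mukai vectors of square at least $-2$. As $S$ is not projective, (\ref{eq:hodge}) holds on $\mathcal R'$. An irreducible sheaf has no non-zero morphism to or from a torsion-free sheaf of smaller rank. So the proof of Proposition \ref{prop:nec} applies with $\mathcal R'$ in place of $\mathcal R$, and the condition is necessary.

Conversely, assume the condition and choose any $\omega$. Then $M\neq\emptyset$ by Theorem \ref{thm:main}(1). A sheaf in $M$ which is not irreducible has a filtration with $k\geq2$ irreducible factors, and these are simple. The proof of Lemma \ref{lem:num} also applies to $\mathcal R'$. By Lemmas \ref{lem:filt} and \ref{lem:lf}, a very general point of $M$ is therefore irreducible and locally free.

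Now suppose that $v^2>2r(r-1)$. For $x\in\mathcal R'$ of rank $s$, the first identity in (\ref{eq:pair}) gives
$$(x,v)>\frac{r}{2s}\,x^2+s(r-1).$$
Hence $(x,v)\geq0$, and $(x,v)\geq2$ if $x^2=0$. As in Proposition \ref{prop:nec}, a decomposition with $(x,y)\leq1$ would give an isotropic summand whose product with $v$ is at most $1$. So there is no such decomposition.

Finally, $v=(r,0,1-r)$ has square $2r(r-1)$. It is the sum of $(1,0,1)$ and $(r-1,0,-r)$, whose product is $1$. So the bound is optimal.\endproof

\section{The second integral cohomology}

In this section we prove part (5) of Theorem \ref{thm:main}. The Hodge isometry $\Lambda_v\simeq H^2(X,\Z)$ is given by Theorem \ref{thm:gen}, so it remains to study the restriction to $M$. We first restrict to the smooth locus; compare \cite{PR2}.

\begin{lem}\label{lem:smooth}
Let $m\geq2$. If $(m,w^2)\neq(2,2)$, the restriction $H^2(X,\Z)\to H^2(X^{sm},\Z)$ is an isomorphism. If $(m,w^2)=(2,2)$, its image is not saturated.
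\end{lem}

\proof The statement is invariant under locally trivial deformations. So we may assume $X=M_v(S,H)$ with $S$ projective. Put $U:=X^{sm}$. As $U$ is simply connected, $H^2(U,\Z)$ is torsion-free and contains $\Pic(U)$.

If $(m,w^2)=(2,2)$, we may take $v=(2,0,-2)$. By \cite{Pe1}, there is a Weil divisor on $X$ which is not Cartier but whose double is. If its class came from $H^2(X,\Z)$, the exponential sequence would show that the divisor is Cartier. This proves the second claim.

Let $(m,w^2)\neq(2,2)$. Then $X$ is locally factorial, and its singular locus has codimension at least $4$. A general three-dimensional linear section of $X$ is smooth and contained in $U$. By the Lefschetz theorem for quasi-projective manifolds, $H^2(U,\Q)$ is therefore pure. So, for a resolution $Y\to X$ which is an isomorphism over $U$, it is the quotient of $H^2(Y,\Q)$ by the exceptional classes. Since $X$ is factorial with rational singularities, these classes span a complement of $H^2(X,\Q)$ \cite[Section 12.1]{KM}. Hence $H^2(X,\Q)\simeq H^2(U,\Q)$.

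Let $z\in H^2(U,\Z)$, and write $nz=\lambda(y)$ with $n>0$ and $y=(y_0,y_1,y_2)\in v^\perp$. We may add to $z$ any class $\lambda(0,\zeta,0)$ with $\zeta$ integral and orthogonal to $\xi$ and $H$. Take $\zeta$ large, with direction close to that of a non-zero real $(1,1)$-class orthogonal to $\xi$ and $H$. Then $y_1+n\zeta$ becomes algebraic on some small deformation of $(S,\xi,H)$.

We may therefore assume that $nz$ is the class of a line bundle on $X$. By the Kummer sequence, $\Pic(U)/n$ injects into $H^2(U,\Z/n)$. So this line bundle is divisible by $n$ in $\Pic(U)=\Pic(X)$. As $H^2(U,\Z)$ is torsion-free, $z$ comes from $X$.\endproof

\begin{prop}
Suppose that $M\neq\emptyset$ and $v^2\geq0$. The restriction $H^2(X,\Z)\to H^2(M,\Z)$ is an isomorphism if and only if $c\geq3$.
\end{prop}

\proof Suppose first that $(m,w^2)=(2,2)$, so that $c=2$ by (\ref{eq:cw}). If the restriction to $M$ were an isomorphism, then $H^2(X,\Z)$ would be a direct summand of $H^2(X^{sm},\Z)$. This contradicts Lemma \ref{lem:smooth}.

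In all other cases $H^2(X,\Z)=H^2(X^{sm},\Z)$. If $c\geq3$, then $M$ is the complement of an analytic subset of codimension at least $2$ in the manifold $X^{sm}$, by Proposition \ref{prop:codim}. So the restriction is an isomorphism.

If $c=2$, we apply Proposition \ref{prop:sharp}. Case c) would give $(m,w^2)=(2,2)$. In case b) the restriction is not injective. In case a) there is a prime divisor $D\subset X\setminus M$. Its homology class is non-zero because $X$ is K\"ahler. As the singular locus has codimension at least $2$, Poincar\'e duality on $X^{sm}$ turns it into a non-zero class in $H^2(X^{sm},\Z)$. This class vanishes on $M$, so again the restriction is not injective.\endproof

This completes the proof of Theorem \ref{thm:main}.

\end{document}
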